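\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\emph}[1]{\textbf{#1}}
\newcommand{\spi}{\operatorname{s\pi}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{Alternating Stackings of Generic Words\\ Using Tilted Exponent Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ta Shma recently showed that a generic word in a free group of rank $r$
satisfies conjectures of Hanany--Puder, Wilton and Puder--Shomroni on word
measures and the stable primitivity rank. The hard step is the existence of an
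$(r-1)$-alternating structure on such a word, which was obtained by a long
analysis of minimal disk diagrams.

We give a short proof that writes the structure down. We take the running
exponent sum of one letter, tilt it slightly between a few local extrema, and
compare heights. The construction works for several words at once and gives a
better bound on the failure probability. We also include direct proofs of the
cycle count and the character bounds that lead from there to the conjectures.

\tableofcontents
\end{abstract}

\section{Introduction}

The $w$-cycle theorem of Helfer--Wise \cite{HW} and Louder--Wilton \cite{LW}
bounds the number of cycles spelling a word $w$ in a graph by the Euler
characteristic of the graph. Ta Shma \cite{TS} improved the bound by a factor of
$k$ for words that carry a $k$-alternating structure, proved that generic words
carry one with the best possible $k$, and deduced three conjectures for generic
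words. This paper gives a simpler proof of these results. No statement of
\cite{TS} is used in the proofs.

\subsection{Alternating stackings and the $w$-cycle theorem}

Fix an alphabet $\Sigma$ of $r$ letters, and let $F$ be the free group on
$\Sigma$. Graphs are directed and labeled by $\Sigma$, and maps of graphs
preserve directions and labels. An edge $e$ goes from $\iota(e)$ to $\tau(e)$.
The words $w,w_1,\dots,w_m$ are nontrivial and cyclically reduced, and $S_w$ is
the cycle that spells $w$.

\begin{defn}[{\cite[Definitions 1.7 and 1.15]{TS}}]
Let $W=S_{w_1}\sqcup\dots\sqcup S_{w_m}$. A \emph{partial stacking} of $W$ is a
strict partial order $\succ$ on its vertices such that
\[
\iota(e)\succ\iota(e')\iff\tau(e)\succ\tau(e')
\]
whenever $e$ and $e'$ have the same label. An edge $e$ is \emph{high} if
$\iota(e)\succ\iota(e')$ for all $e'\ne e$ with its label, and \emph{low} if
$\iota(e')\succ\iota(e)$ for all such $e'$. The partial stacking is
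\emph{$(k_1,\dots,k_m)$-alternating} if on each $S_{w_i}$ one can mark $2k_i$
edges that are high and low in turn. When $W=S_w$ we speak of a $k$-alternating
partial stacking of $w$.
\end{defn}

A \emph{core graph} is a finite graph of minimal degree at least two in which
edges with the same label never share a source or a target. A \emph{$w$-cycle}
of degree $j$ is a closed path that spells $w^j$ and does not repeat a shorter
such path, taken up to shifting its starting point by powers of $w$. Let
$\#_w(\Gamma)$ be the sum of the degrees of the $w$-cycles of $\Gamma$.

\begin{thm}[{\cite[Theorem 1.16]{TS}}]\label{thm:cycles}
Suppose that $w$ has a $k$-alternating partial stacking. If the $w$-cycles of a
core graph $\Gamma$ together traverse every edge at least twice, then
$k\cdot\#_w(\Gamma)\le-\chi(\Gamma)$.
\end{thm}

\subsection{Word measures and the three conjectures}

For a character $\psi$ of a compact group, $\E_w[\psi]$ is the expectation of
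$\psi(w(g_1,\dots,g_r))$ for independent Haar-random $g_1,\dots,g_r$. An
\emph{irreducible stable character} of degree $d$ is a sequence $\psi_n$ of one
of two kinds:
\begin{itemize}
\item the characters of $S_n$ with Young diagram $(n-d,\mu)$, for a fixed
partition $\mu$ of $d$;
\item the characters of $U(n)$ with highest weight
$(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$, for fixed partitions with
$|\mu|+|\nu|=d$.
\end{itemize}
In both cases $\dim\psi_n=\Theta(n^d)$.

\begin{thm}[{\cite[Theorem 1.18]{TS}}]\label{thm:characters}
If $w$ has a $k$-alternating partial stacking, then
$\E_w[\psi_n]=O((\dim\psi_n)^{-k})$ for every irreducible stable character of
$S_n$ or $U(n)$.
\end{thm}

The \emph{primitivity rank} $\pi(w)$ is the least rank of a subgroup of $F$ that
contains $w$ as a non-primitive element. Wilton's \emph{stable primitivity rank}
$\spi(w)$ (\cite[Definition 10.6]{Wil}, \cite[Definition 4.1]{PS}) is the
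infimum of $-\chi(\Gamma)/d$ over connected core graphs $\Gamma$ with a set of
$w$-cycles of total degree $d>0$, such that $\pi_1(\Gamma)$ does not split
freely relative to these cycles, and $\Gamma$ is not just a copy of one of them.
An edge traversed at most once would split off a free factor, so these cycles
traverse every edge at least twice. For non-primitive $w$ the definitions give
\begin{equation}\label{eq:upper}
\spi(w)\ \le\ \pi(w)-1\ \le\ r-1.
\end{equation}
See \cite[Section 4]{PS} for these facts. We state the conjectures in the form
used in \cite{TS}.

\begin{conjecture}\label{conj}
Let $\psi_n$ be an irreducible stable character.
\begin{enumerate}
\item (Hanany--Puder \cite[Conjecture 1.8]{HP})
$\E_w[\psi_n]=O((\dim\psi_n)^{1-\pi(w)})$ for $S_n$ and $U(n)$.
\item (Wilton, see \cite[Conjecture 4.7]{PS}) $\spi(w)=\pi(w)-1$.
\item (Puder--Shomroni \cite[Conjecture 1.2]{PS})
$\E_w[\psi_n]=O((\dim\psi_n)^{-\spi(w)})$ for $S_n$.
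\end{enumerate}
\end{conjecture}

The first two fail for some words \cite[Theorem 1.14]{TS}. We do not revisit
that counterexample or the computer search behind it.

\subsection{The main theorem and the new proof}

A property is \emph{generic} if the proportion of cyclically reduced words of
length $\ell$ that have it tends to $1$ as $\ell\to\infty$.

\begin{thm}[{\cite[Theorems 1.12 and 1.19]{TS}}]\label{thm:main}
A generic word $w$ has an $(r-1)$-alternating partial stacking. It satisfies
\[
\spi(w)=\pi(w)-1=r-1
\qquad\text{and}\qquad
\E_w[\psi_n]=O\bigl((\dim\psi_n)^{1-r}\bigr)
\]
for every irreducible stable character of $S_n$ or $U(n)$. In particular, all
three parts of Conjecture~\ref{conj} hold for $w$.
\end{thm}

The only earlier proof that we know of, in \cite[Section 3]{TS}, is by
contradiction. It takes a minimal disk diagram that violates the definition of a
bislim structure, divides paths in it into ``blockers'' and ``remainders'',
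enlarges the associated directed graph, passes to a second minimal diagram, and
distributes the pieces of that diagram among the leaves of a tree. The statement
about partial stackings then relies on an equivalence whose proof is deferred to
another paper.

Our proof is a construction, and uses no diagrams. Let $\phi$ be the exponent
sum of a letter $a$. If $\phi(w)=0$, then $\phi$ assigns heights to the vertices
of $S_w$, and comparing heights is a partial stacking. The key point is that
this is stable under perturbation. If $w$ has no long repeated subword, then any
height function whose increments are close to those of $\phi$ still gives a
partial stacking, whether or not $\phi(w)=0$ (Lemma~\ref{lem:height}). Now the
profile of $\phi$ along a random word is nearly flat on large scales, and it has
many local peaks and valleys with every label other than $a$. A slight tilt
therefore lifts $r-1$ chosen peaks to a common maximum and lowers $r-1$ chosen
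valleys to a common minimum. These are the high and low edges.

Several ingredients have precedents. Extrema of a homomorphism along a relator
appear in Brown's criterion \cite{Bro}, in the work of Sapir--\v{S}pakulov\'a
\cite{SaSp} and Kielak--Kropholler--Wilkes \cite{KKW} on random relators, and in
the work of Barreto--Minian \cite{BM} on slim complexes. Our peaks and valleys
are local versions of the minimum condition of \cite{KKW}, and the reserved
letter $a$ plays the same role as in the blockers of \cite{TS}.
Lemma~\ref{lem:height} adapts the usual way of getting a partial order from a
quasimorphism (see \cite{BH}); quasimorphisms tailored to a random word appear
in \cite{CW}. Our contribution is the tilting construction.
Sections~\ref{sec:cycles} and~\ref{sec:measures} are streamlined forms of known
arguments, which we credit there.

\subsection{Organization}

Section~\ref{sec:cycles} proves Theorem~\ref{thm:cycles}.
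Section~\ref{sec:existence}, which can be read on its own, constructs the
stackings. Section~\ref{sec:measures} derives Theorem~\ref{thm:characters} from
Schur--Weyl duality and the Weingarten formula, and concludes
Theorem~\ref{thm:main}. The results of \cite{TS} are also stated for bislim
structures. Appendix~\ref{app}, which is not needed elsewhere, recovers those
versions.

\section{Alternating partial stackings}\label{sec:cycles}

Fix a partial stacking of $W=S_{w_1}\sqcup\dots\sqcup S_{w_m}$. We count cycles
as in \cite{HW} and \cite[Section 2.3]{TS}, by deleting the high edges and
showing that no tree is left. The 2-complexes used there are replaced by one
lemma about trees, whose proof is the standard argument that subtrees of a tree
have a chordal intersection graph.

\subsection{Strands}

A \emph{strand} in a labeled tree $T$ is a subtree $A$ with a map
$\sigma_A:A\to W$. Write $A\succ B$ if $\sigma_A(t)\succ\sigma_B(t)$ for some
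vertex $t$ of $A\cap B$. Since $A\cap B$ is connected, the stacking condition
then gives the same inequality at every vertex of $A\cap B$.

\begin{lem}\label{lem:strands}
There is no cycle $A_1\succ A_2\succ\dots\succ A_p\succ A_1$ of strands in $T$.
\end{lem}

\begin{proof}
Take a shortest cycle; clearly $p\ge2$. Root $T$, and call the vertex of a
strand nearest to the root its base. Choose $A_i$ whose base $t$ is farthest
from the root. Every $A_j$ that meets $A_i$ contains $t$, because both bases lie
on the path from a common vertex to the root. Transitivity at $t$ gives
$A_{i-1}\succ A_{i+1}$, and hence a shorter cycle.
\end{proof}

\subsection{The $w$-cycle theorem}

\begin{thm}\label{thm:cover}
Suppose that the partial stacking is $(k_1,\dots,k_m)$-alternating. Let
$\sigma:\bS\to W$ be a finite covering, of degree $d_i$ over $S_{w_i}$, and let
$f:\bS\to\Gamma$ be a surjective map of graphs. Assume that every edge of
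$\Gamma$ has at least two preimages, and that these have distinct images in $W$.
Then
\[
\chi(\Gamma)\le-\sum_i k_id_i.
\]
\end{thm}

\begin{proof}
Call an edge of $\bS$ high or low if it lies over an edge of $W$ that is marked
as such. Let $H$ be the set of $f$-images of high edges. Since $W$ has at most
one high edge of each label, these images are distinct, and $|H|=\sum k_id_i$.
It remains to show that $\chi(\Gamma-H)\le0$.

Otherwise some component $T$ of $\Gamma-H$ is a tree. The words are cyclically
reduced, so $f$ is locally injective. Hence the components of $f^{-1}(T)$ are
arcs or points that embed in $T$, and we regard them as strands. By
Lemma~\ref{lem:strands} one of them, $A$, has no other above it.

Let $e$ be an edge of $\bS$ just beyond an end of $A$. Then $f(e)\in H$, so
$f(e)=f(e')$ for a high edge $e'$. If $e'\ne e$, the corresponding endpoint of
$e'$ lies on a strand $B\succ A$. So the edges beyond both ends of $A$ are high,
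and by alternation $A$ contains a low edge. Its image in $T$ has a second
preimage, which lies on a strand $B\succ A$. This is a contradiction.
\end{proof}

Theorem~\ref{thm:cycles} is the case where $\bS$ is the disjoint union of the
$w$-cycles. Indeed, in a core graph an edge and a position in $w$ determine the
rest of the cycle, so distinct edges of $\bS$ cannot agree both in $\Gamma$ and
in $S_w$.

\section{Existence of alternating stackings for generic words}
\label{sec:existence}

\begin{thm}\label{thm:generic}
Fix integers $k_1,\dots,k_m\ge0$ with $\sum k_i<r$, and let $w_1,\dots,w_m$ be
independent uniformly random cyclically reduced words of length $\ell$. With
probability $1-e^{-\Omega(\ell^{1/10})}$, the graph
$W=S_{w_1}\sqcup\dots\sqcup S_{w_m}$ has a $(k_1,\dots,k_m)$-alternating partial
stacking.
\end{thm}

The exponent obtained in \cite[Section 3.3]{TS} is $1/(2+20\sum k_i)$ in place
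of $1/10$. If every $k_i$ is zero the empty order always works, so we assume
$r\ge2$.

Fix a letter $a\in\Sigma$. Paths in $W$ may run in either direction but do not
backtrack. For a word or a path $p$, let $\phi(p)$ be the exponent sum of $a$ in
$p$. A \emph{piece} is a reduced word that can be read starting from two
different vertices of $W$.

\subsection{From heights to stackings}

\begin{lem}\label{lem:height}
Suppose that all pieces have length at most $\lambda$, where $\lambda>0$. Let
$h$ be a real function on the vertices of $W$ such that every edge $e$ satisfies
\begin{equation}\label{eq:slope}
\bigl|h(\tau(e))-h(\iota(e))-\phi(e)\bigr|\le\frac1{4\lambda}.
\end{equation}
Then $W$ has a partial stacking in which $u\succ v$ whenever $h(u)-h(v)\ge1$.
\end{lem}

\begin{proof}
Call two pairs of vertices $(u,v)$ and $(u',v')$ \emph{parallel} if one word
leads both from $u$ to $u'$ and from $v$ to $v'$. This is an equivalence
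relation. If $u\ne v$, the reduced form $g$ of that word is a piece, so by
\eqref{eq:slope} both $h(u')-h(u)$ and $h(v')-h(v)$ are within $\frac14$ of
$\phi(g)$. Hence $h(u')-h(v')$ is within $\frac12$ of $h(u)-h(v)$.

Declare $u\succ v$ if $h(u')-h(v')\ge\frac12$ for every pair $(u',v')$ parallel
to $(u,v)$. Then
\[
h(u)-h(v)\ge1\quad\Longrightarrow\quad u\succ v
\quad\Longrightarrow\quad h(u)-h(v)\ge\tfrac12,
\]
so $\succ$ is irreflexive and transitive. If $e$ and $e'$ have the same label,
then $(\iota(e),\iota(e'))$ is parallel to $(\tau(e),\tau(e'))$. Thus $\succ$ is
a partial stacking.
\end{proof}

\subsection{A criterion for alternating stackings}

Fix $\eps>0$ and an integer $N$ with $1/\eps\le N\le\eps\ell$.

\begin{defn}
Let $e$ be an edge of $W$ not labeled $a$, and consider the paths $p$ with
$1\le|p|\le N$ that start at an endpoint of $e$ and head away from $e$. We call
$e$ a \emph{peak} if $\phi(p)\le-1$ for all of them, and a \emph{valley} if
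$\phi(p)\ge1$ for all of them.
\end{defn}

\begin{thm}[The tilting criterion]\label{thm:criterion}
Let $w_1,\dots,w_m$ have length $\ell$, and assume the following.
\begin{enumerate}
\item\label{c:pieces} All pieces have length at most $\lambda=1/(112r\eps)$.
\item\label{c:flat} Every path $p$ with $N\le|p|\le\ell$ has
$|\phi(p)|\le\eps|p|$.
\item\label{c:marks} Each $S_{w_i}$ has $2k_i$ marked edges, peaks and valleys
in turn, separated by arcs of length at least $\ell/(4r)$. The marked peaks of
$W$ have distinct labels, and so do the marked valleys.
\end{enumerate}
Then $W$ has a partial stacking in which the marked peaks are high and the
marked valleys are low.
\end{thm}

\begin{proof}
By Condition~\ref{c:flat} and $N\le\eps\ell$, every path of length at most
$\ell$ has $|\phi|\le\eps\ell$. Put $M=3\eps\ell$. Set $h=M$ at both endpoints
of each marked peak, and $h=-M$ at both endpoints of each marked valley.

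Let $v_0,\dots,v_t$ be an arc between consecutive marked edges, read from the
peak to the valley, and let $\phi_j$ be the value of $\phi$ on its first $j$
edges. Define
\[
h(v_j)=M+\phi_j-sj,\qquad\text{where}\quad s=\frac{2M+\phi_t}{t}.
\]
This agrees with the values already given at $v_0$ and $v_t$. Since
$\ell/(4r)\le t\le\ell$, we have
\[
5\eps\le s\le28r\eps=\frac1{4\lambda}.
\]
For $1\le j\le N$ we have $\phi_j\le-1$, as the arc starts at a peak. For
$j\ge N$ we have $\phi_j-sj\le-4\eps j\le-1$. So $h(v_j)\le M-1$ for all $j>0$.
The same argument from the other end, using
$h(v_j)=-M+(\phi_j-\phi_t)+s(t-j)$, gives $h(v_j)\ge-M+1$ for all $j<t$.

On a cycle $v_0,\dots,v_\ell=v_0$ without marked edges, put
$h(v_j)=\phi_j-j\phi_\ell/\ell$. Here the tilt $|\phi_\ell|/\ell$ is at most
$\eps$, and $|h|\le2\eps\ell\le M-1$.

Thus \eqref{eq:slope} holds on every edge, and Lemma~\ref{lem:height} gives a
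partial stacking. Let $e$ be a marked peak, and let $e'\ne e$ have the same
label. Then $e'$ is not a marked peak. Nor is it adjacent to one, since the
neighbors of a peak are labeled $a$. Hence
$h(\iota(e'))\le M-1=h(\iota(e))-1$, and $e$ is high. In the same way the marked
valleys are low.
\end{proof}

\subsection{Generic words satisfy the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $\eps=\ell^{-1/10}$ and $N=\lceil\ell^{3/10}\rceil$ with $\ell$ large, and
put $q=2r-1$. We show that each condition of Theorem~\ref{thm:criterion} fails
with probability $e^{-\Omega(\ell^{1/10})}$.

A random reduced word is cyclically reduced with probability at least $\frac12$.
At the cost of a factor $2^m$, we may therefore bound the probability of any
event using random reduced words, in which each letter after the first is uniform
among $q$ options. Conditions~\ref{c:pieces} and~\ref{c:flat} are routine union
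bounds over $O(\ell^2)$ events. For each event we first rotate the words, which
preserves their distribution, so that the paths involved do not wrap around.

\medskip\noindent\textit{Condition~\ref{c:pieces}.}
Fix two different paths of length $t=\lfloor\lambda\rfloor+1$. If they share an
edge and run in opposite directions, they cannot spell the same word, as their
overlap would be its own inverse. Otherwise, for them to agree, each letter of
the later path must take a value dictated by an earlier letter. This has
probability at most $q^{-t}=e^{-\Omega(1/\eps)}$.

\medskip\noindent\textit{Condition~\ref{c:flat}.}
Fix a path of length $t\ge N$, spelling $y_1\cdots y_t$. The conditional mean of
$\phi(y_{j+1})$ given $y_1,\dots,y_j$ is $\phi(y_j)/q$. So
$\phi(y_1\cdots y_j)+\phi(y_j)/(q-1)$ is a martingale of mean zero with
increments bounded by $2$. By Azuma's inequality,
$|\phi(y_1\cdots y_t)|>\eps t$ has probability $e^{-\Omega(\eps^2N)}$.

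\medskip\noindent\textit{Condition~\ref{c:marks}.}
Call a reduced word of length $N$ \emph{non-rising} if $\phi\le0$ on all its
prefixes. In any reduced word of length $2N$, we read a non-rising word by
starting where the running sum of $\phi$ is largest and walking $N$ steps toward
a farthest end. From each fixed one of the $2N+1$ starting points, such a walk
in a random reduced word reads a uniformly random reduced word. So the
proportion of non-rising words is at least $1/(2N+1)$, and their number is at
least $q^N/(2N+1)$.

Let $x\in\Sigma\setminus\{a\}$. If $u$ and $v$ are non-rising, neither begins
with $a$, so
\[
u^{-1}a\,x\,a^{-1}v
\]
is reduced, and its middle letter is a peak. Consider $2N+4$ consecutive letters
of a random reduced word, the first serving as a spacer. Whatever precedes them,
the last $2N+3$ spell any given reduced word with probability at least
$q^{-2N-4}$. So they produce a peak labeled $x$ with conditional probability at
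least $q^{-4}(2N+1)^{-2}$. It follows that a block of $\lceil\ell/(4r)\rceil$
letters contains such a peak except with probability $e^{-\Omega(\ell/N^3)}$.
Exchanging $a$ and $a^{-1}$ gives the same for valleys.

Since $k_i<r$, there is room for $4k_i$ consecutive blocks in $w_i$. In the
even-numbered blocks ask for a peak and a valley in turn; the odd-numbered
blocks provide the spacing. Since $\sum k_i\le r-1$, we can prescribe distinct
labels in $\Sigma\setminus\{a\}$ for all the peaks, and likewise for all the
valleys.

\medskip
Each of $1/\eps$, $\eps^2N$ and $\ell/N^3$ has order $\ell^{1/10}$, which
completes the proof.
\end{proof}

\section{Applications to word measures}\label{sec:measures}

In \cite[Section 4]{TS}, Theorem~\ref{thm:characters} is deduced from expansions
due to Cassidy \cite{Cas} for $S_n$, and to Magee--de la Salle \cite{MdlS},
building on Magee \cite{Mag}, for $U(n)$. We follow their method, with the
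merging step of \cite[Section 4.2]{TS}. Only orders of magnitude are needed, so
we can treat both groups at once and avoid explicit projection formulas.

\subsection{Background}

Let $\psi_n$ be an irreducible stable character of degree $d\ge1$, with $n$
large. We use two standard facts.

First, $\psi_n$ is the character of a subrepresentation
$V\subseteq(\mathbb{C}^n)^{\otimes d}$ of the following kind.
\begin{itemize}
\item For $S_n$, the group acts by permutation matrices on each factor. Tensors
in $V$ vanish on tuples with a repeated entry, and sum to zero over any single
index (\cite[Section 6.1.3]{SS}; see also \cite[Section 2.4]{Cas}).
\item For $U(n)$, an element $g$ acts as $g$ on $|\mu|$ factors and as $\bar g$
on the other $|\nu|$. Tensors in $V$ vanish when an index of the first kind is
contracted with one of the second kind \cite[Theorem 1.1]{Koi}.
\end{itemize}

The second fact is the Weingarten formula. For a set partition $\alpha$, let
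$|\alpha|$ be its number of blocks, and let $\delta_\alpha(i)$ be $1$ if $i$ is
constant on every block and $0$ otherwise. Let $\alpha\vee\beta$ be the finest
common coarsening of $\alpha$ and $\beta$. If $E$ is a fixed finite set, $g$ is
Haar-random, and each $g^{(e)}$ stands for $g$ or $\bar g$, then
\begin{equation}\label{eq:wg}
\E\prod_{e\in E}g^{(e)}_{i_ej_e}
=\sum_{\alpha,\beta}\Wg(\alpha,\beta)\,\delta_\alpha(i)\,\delta_\beta(j),
\qquad
\Wg(\alpha,\beta)=O\bigl(n^{|\alpha\vee\beta|-|\alpha|-|\beta|}\bigr).
\end{equation}
For $U(n)$, the sum is over pairings of the factors $g$ with the factors
$\bar g$ \cite[Section 2]{CS}. For $S_n$, it is over all partitions of $E$
\cite[Section 3]{BCS}.\footnote{For $S_n$ the expectation is
$1/(n(n-1)\cdots(n-|\rho|+1))$ if $i$ and $j$ have the same partition $\rho$
into level sets, and zero otherwise. M\"obius inversion gives \eqref{eq:wg} with
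$\Wg=O(n^{-|\alpha\wedge\beta|})$, and the common refinement satisfies
$|\alpha\wedge\beta|\ge|\alpha|+|\beta|-|\alpha\vee\beta|$.}

\subsection{Stable Fourier coefficients on $S_n$ and $U(n)$}

Let $P$ be the orthogonal projection onto $V$. For $I,J\in[n]^d$, let $c(I,J)$
be the least number of merges, each identifying two values, after which $J$ is a
rearrangement of $I$.

\begin{lem}\label{lem:projection}
$P_{IJ}=O(n^{-c(I,J)})$, uniformly in $I$ and $J$.
\end{lem}

\begin{proof}
Suppose first that exactly $c$ values occur only in $I$, and exactly $c$ occur
only in $J$. Divide the elements of $[n]$ that are not common to $I$ and $J$
into two halves. Replace the values special to $I$ by any distinct values from
the first half, and those special to $J$ by any distinct values from the second.
As $P$ commutes with permutation matrices, this gives a submatrix with
$\Omega(n^c)$ rows and $\Omega(n^c)$ columns whose entries all equal $P_{IJ}$.
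Since $\|P\|\le1$, we get $P_{IJ}=O(n^{-c})$.

For $S_n$ this suffices, since $P_{IJ}=0$ if $I$ or $J$ has a repeated entry.
For $U(n)$, Schur--Weyl duality gives $P_{IJ}=\sum_\rho p_\rho\delta_\rho(I,J)$,
summed over pairings $\rho$ of the $2d$ indices. If $\rho$ has $c$ pairs inside
$I$, it also has $c$ pairs inside $J$. Giving its $d$ pairs distinct values
exhibits $p_\rho$ as an entry of the kind just treated, so $p_\rho=O(n^{-c})$.
Finally, $\delta_\rho(I,J)=1$ implies $c(I,J)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
The case $d=0$ is trivial. Write $w=y_1\cdots y_\ell$, and let $g_y$ be the
random element substituted for $y$. Then
$\psi_n(w)=\operatorname{tr}(Pg_{y_1}Pg_{y_2}\cdots Pg_{y_\ell})$, with the
trace taken on $(\mathbb{C}^n)^{\otimes d}$.

Let $E$ consist of $d$ disjoint copies of each edge of $S_w$, one per tensor
factor. The trace expands as a sum over all assignments $z$ of values in $[n]$
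to the $2d\ell$ endpoints of these edges. An edge $e\in E$ labeled $x$
contributes the $(z(\iota(e)),z(\tau(e)))$ entry of $g_x$ or $\bar g_x$. A vertex
$v$ of $S_w$ contributes $P_{I_vJ_v}$, where $I_v$ and $J_v$ list the values
just before and just after $v$. Applying \eqref{eq:wg} to each letter gives
\[
\E_w[\psi_n]=\sum_{\alpha,\beta}
O\bigl(n^{|\alpha\vee\beta|-|\alpha|-|\beta|}\bigr)\,Z(\alpha,\beta),
\qquad
Z(\alpha,\beta)=\sum_z\delta_\alpha(z\circ\iota)\,\delta_\beta(z\circ\tau)
\prod_vP_{I_vJ_v},
\]
where $\alpha$ and $\beta$ are partitions of $E$ in which each block has a
single label.

The rows and columns of $P$ satisfy the linear equations stated above for $V$.
Hence $Z(\alpha,\beta)=0$ if a block of $\alpha$ is a singleton or contains two
copies of one edge of $S_w$. Indeed, for $S_n$ the first case sums one index of
$P$ freely and the second forces a repeated entry. For $U(n)$ the first case
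does not occur and the second is a contraction.

Fix one of the remaining pairs $\alpha,\beta$, and group the assignments $z$
that it allows by their partition into level sets. The number of groups is
bounded independently of $n$. By Lemma~\ref{lem:projection}, a group whose
partition has $b$ classes contributes $O(n^{b'-|\alpha|})$ to $\E_w[\psi_n]$,
where
\[
b'=b-\sum_vc(I_v,J_v)-\bigl(|\beta|-|\alpha\vee\beta|\bigr).
\]
With at most $\sum_vc(I_v,J_v)$ merges of classes, make every $J_v$ a
rearrangement of $I_v$. With at most $|\beta|-|\alpha\vee\beta|$ more, put the
targets of the edges in each block of $\alpha\vee\beta$ into one class. Now each
block of $\alpha$ has one source class and one target class. So the classes and
the blocks of $\alpha$ are the vertices and edges of a graph $\Gamma$, and
$\chi(\Gamma)\ge b'-|\alpha|$.

At each $v$, glue the $d$ endpoints before $v$ to the $d$ endpoints after $v$ by
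a bijection that respects classes. This assembles $E$ into a $d$-fold cover
$\bS$ of $S_w$ that maps onto $\Gamma$. The preimages of an edge of $\Gamma$
form a block of $\alpha$, so Theorem~\ref{thm:cover} applies and gives
$\chi(\Gamma)\le-kd$. Thus
$\E_w[\psi_n]=O(n^{-kd})=O((\dim\psi_n)^{-k})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:generic} with $m=1$, a generic word $w$ has an
$(r-1)$-alternating partial stacking. Theorem~\ref{thm:characters} gives the
character bound, and Theorem~\ref{thm:cycles} gives $\spi(w)\ge r-1$. Generic
words are not primitive \cite{BV}, so both inequalities in \eqref{eq:upper} are
equalities. \qed

\begin{thebibliography}{MdlS}

\bibitem[BCS]{BCS} T.~Banica, S.~Curran and R.~Speicher.
De Finetti theorems for easy quantum groups.
\textit{Ann. Probab.} 40 (2012), 401--435.

\bibitem[BH]{BH} G.~Ben Simon and T.~Hartnick.
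Reconstructing quasimorphisms from associated partial orders and a question of
Polterovich. arXiv:0811.2608.

\bibitem[BM]{BM} A.~N.~Barreto and E.~G.~Minian.
Weakly $G$-slim complexes and the non-positive immersion property for
generalized Wirtinger presentations. arXiv:2506.19105.

\bibitem[Bro]{Bro} K.~S.~Brown.
Trees, valuations, and the Bieri--Neumann--Strebel invariant.
\textit{Invent. Math.} 90 (1987), 479--504.

\bibitem[BV]{BV} J.~Burillo and E.~Ventura.
Counting primitive elements in free groups.
\textit{Geom. Dedicata} 93 (2002), 143--162.

\bibitem[Cas]{Cas} E.~Cassidy.
Random permutations acting on $k$-tuples have near-optimal spectral gap for
$k=\mathrm{poly}(n)$. arXiv:2412.13941.

\bibitem[C\'S]{CS} B.~Collins and P.~\'Sniady.
Integration with respect to the Haar measure on unitary, orthogonal and
symplectic group. \textit{Comm. Math. Phys.} 264 (2006), 773--795.

\bibitem[CW]{CW} D.~Calegari and A.~Walker.
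Random rigidity in the free group. arXiv:1104.1768.

\bibitem[HP]{HP} L.~Hanany and D.~Puder.
Word measures on symmetric groups. \textit{Int. Math. Res. Not.} (2023).

\bibitem[HW]{HW} J.~Helfer and D.~T.~Wise.
Counting cycles in labeled graphs: the nonpositive immersion property for
one-relator groups. \textit{Int. Math. Res. Not.} (2016). arXiv:1410.2579.

\bibitem[KKW]{KKW} D.~Kielak, R.~Kropholler and G.~Wilkes.
$\ell^2$-Betti numbers and coherence of random groups. arXiv:2003.06354.

\bibitem[Koi]{Koi} K.~Koike.
On the decomposition of tensor products of the representations of the classical
groups: by means of the universal characters.
\textit{Adv. Math.} 74 (1989), 57--86.

\bibitem[LW]{LW} L.~Louder and H.~Wilton.
Stackings and the $W$-cycles conjecture.
\textit{Canad. Math. Bull.} 60 (2017), 604--612.

\bibitem[Mag]{Mag} M.~Magee.
Random unitary representations of surface groups II: the large $n$ limit.
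arXiv:2101.03224.

\bibitem[MdlS]{MdlS} M.~Magee and M.~de la Salle.
Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional
representations. arXiv:2409.03626.

\bibitem[PS]{PS} D.~Puder and Y.~Shomroni.
Stable invariants of words from random matrices. With an appendix with
D.~Ernst-West and M.~Seidel. arXiv:2311.17733.

\bibitem[SS]{SS} S.~V.~Sam and A.~Snowden.
Stability patterns in representation theory.
\textit{Forum Math. Sigma} 3 (2015), e11.

\bibitem[S\v{S}]{SaSp} M.~Sapir and I.~\v{S}pakulov\'a.
Almost all one-relator groups with at least three generators are residually
finite. \textit{J. Eur. Math. Soc.} 13 (2011), 331--343.

\bibitem[TS]{TS} N.~Ta Shma.
Cycle counting and character expectations using alternating structures.
arXiv:2608.27593.

\bibitem[Wil]{Wil} H.~Wilton.
Rational curvature invariants of 2-complexes. \textit{Proc. R. Soc. A} (2024).

\end{thebibliography}

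\appendix

\section{Equivalence with bislim structures}\label{app}

We show that Theorems~\ref{thm:cycles}, \ref{thm:characters}, \ref{thm:main}
and~\ref{thm:generic} also hold with bislim structures in place of partial
stackings. The equivalence of the two notions is announced in \cite{TS} as
forthcoming work of Gaster, Ta Shma and Wise. We include a proof for
completeness.

A \emph{disk diagram} is a compact contractible planar 2-complex with labeled
edges, in which the boundary cycle of each 2-cell comes with a covering map
$\sigma$ onto a component of $W$. The edges of these cycles are called
\emph{sides}, and an edge of the diagram is \emph{internal} if it has two sides.
The diagram is \emph{reduced} if the two sides of each internal edge have
different images in $W$.

Let $H$ and $L$ be disjoint sets of edges of $W$. For 2-cells $C$ and $C'$,
write $C\to C'$ if the two sides of some internal edge are $s$ in $C$ and $s'$
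in $C'$, with $\sigma(s)\in H$ or $\sigma(s')\in L$. The pair $(H,L)$ is a
\emph{bislim structure} if $\to$ is acyclic in every reduced disk diagram in
which each 2-cell has a non-internal edge \cite[Definition 2.8]{TS}. Alternation
refers to the order of the edges of $H$ and $L$ around the cycles of $W$, as
before.

\begin{prop}
The pair $(H,L)$ is a bislim structure if and only if $W$ has a partial stacking
in which the edges of $H$ are high and the edges of $L$ are low.
\end{prop}

\begin{proof}[Part I: from stackings to bislim structures]
Take such a partial stacking, and a diagram $D$ as in the definition. Its
internal edges form a forest, since a cycle of them would enclose a 2-cell with
only internal edges. So every maximal arc of internal sides of a 2-cell is a
strand in one of the trees.

Suppose that $\to$ has a cycle. A shortest one visits each 2-cell $C$ at most
once, and it enters and leaves $C$ through the same strand. Otherwise, drawn as
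a closed curve, it would cross exactly once some cut through $C$ that joins two
non-internal edges, which is impossible as $D$ is contractible. We thus get a
cycle of strands $A_1\succ\dots\succ A_p\succ A_1$ in one tree, contrary to
Lemma~\ref{lem:strands}.
\end{proof}

\begin{proof}[Part II: from bislim structures to stackings]
A \emph{line} is a bi-infinite geodesic $A$ in the Cayley tree of $F$, with a
covering map $\sigma_A$ onto a component of $W$. A line is determined by one of
its vertices together with the image of that vertex. Let $A_v$ be the line
through $1$ that sends $1$ to $v$. For distinct lines, write $A\to B$ if they
share an edge $e$ with $\sigma_A(e)\in H$ or $\sigma_B(e)\in L$. Put $u\succ v$
if a nonempty chain of arrows leads from $A_u$ to $A_v$. The arrows are
$F$-invariant, and $A_{\tau(e)}=x^{-1}A_{\iota(e)}$ for each edge $e$ of $W$
labeled $x$. So $\succ$ is the required partial stacking, provided that the
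arrows have no cycle.

Suppose that $B_1\to\dots\to B_p\to B_1$ is a shortest cycle, with the edge
$e_i$ witnessing $B_i\to B_{i+1}$. Let $\gamma_i$ be the shortest segment of
$B_i$ that contains $e_{i-1}$ and $e_i$. We claim that, suitably oriented,
$\gamma_1\cdots\gamma_p$ is a closed walk that traverses $e_i$ exactly twice,
once in $\gamma_i$ and once in $\gamma_{i+1}$. For $p=2$ it is one segment
traversed back and forth. For $p\ge3$, no third line $B_j$ contains $e_i$, since
$B_i\to B_j$ or $B_j\to B_{i+1}$ would shorten the cycle. So the closed curve
that joins the midpoints of $e_1,\dots,e_p$ along the lines meets each of these
midpoints only once. Being in a tree, it turns back there, and the claim
follows.

By free cancellation, a closed walk in a tree factors through the contour of a
planar tree. Attach a 2-cell to this planar tree along each $\gamma_i$, taking
as its boundary a cover of $\sigma_{B_i}(B_i)$ that is longer than $\gamma_i$.
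The result is a disk diagram in which each 2-cell has a non-internal edge. It is
reduced, because the $\gamma_i$ are geodesics in distinct lines. The edges $e_i$
give a directed cycle of its 2-cells, so $(H,L)$ is not a bislim structure.
\end{proof}

\end{document}
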